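\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Conformal maps that do not preserve the potential]{Conformal diffeomorphisms of generalized quasi-Einstein manifolds that do not preserve the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jauregui and Wylie classified the conformal diffeomorphisms between generalized quasi-Einstein manifolds that preserve the differential of the potential $f$ and the coefficient $\alpha$ of $df\otimes df$. For constant coefficients we remove the hypothesis on the map. Near a generic point, an arbitrary conformal diffeomorphism has one of five normal forms, and in dimensions $n\geq4$ all five are needed. We obtain stronger conclusions when the difference of the potentials, instead of being constant, is a function of the conformal factor or of one of the potentials. In the first case we determine the complete gradient Ricci solitons that admit such a map to another soliton, and in the second case the shrinking ones. In particular, a complete shrinking soliton that is conformal to an Einstein metric is Einstein or is covered by a cylinder over an Einstein manifold.
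\end{abstract}

\maketitle

\section{Introduction}

A conformal class rarely contains two non-homothetic Einstein metrics. Brinkmann \cite{Br} showed that when it does, both are locally warped products over an interval, and Obata \cite{Ob} showed that on a compact manifold both are round spheres. We study the corresponding question for the \emph{generalized quasi-Einstein} (GQE) manifolds of Catino \cite{Ca}. These are connected Riemannian manifolds $(M,g)$ of dimension $n\geq3$ with smooth functions $f,\alpha,\lambda$ such that
\[
\Ric+\Hess f+\alpha\,df\otimes df=\lambda g .
\]
The coefficient $\alpha$ is constant in the standard examples: Einstein metrics, gradient Ricci solitons and almost solitons, static metrics, and quasi-Einstein metrics.

Let $\phi$ be a conformal diffeomorphism between GQE manifolds $(M_i,g_i,f_i,\alpha_i,\lambda_i)$, $i=1,2$. We identify the manifolds by $\phi$ and write $g_2=w^{-2}g_1$. Jauregui and Wylie \cite[Theorem 1.2]{JW} treated non-homothetic maps that \emph{preserve the structure}, meaning $\alpha_2=\alpha_1$ and $df_2=df_1$. They proved that where $\alpha_i\neq\frac1{n-2}$, either
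\begin{equation}\label{JW1}
g_i=ds^2+v_i(s)^2g_N,\qquad f_i=f_i(s),
\end{equation}
or
\begin{equation}\label{JW2}
g_i=e^{\frac{2f_i}{n-2}}\big(ds^2+v_i(s)^2g_N\big),\qquad f_i\in C^\infty(N),
\end{equation}
and that these forms are global if one of the metrics is complete.

The closest later work also prescribes how the potential transforms. Extending results of Case \cite{Case}, Brozos-V\'azquez, Garc\'ia-R\'io and Moj\'on-\'Alvarez \cite{BGM} classified pairs of weighted Einstein metrics related by $f_2=f_1+\ell\log w$. These are special GQE metrics with $\alpha_i=-1/\ell$. Related results concern integrability conditions for conformal solitons \cite{CMMR}, K\"ahler metrics \cite{Ma}, closed conformal fields \cite{SS}, asymptotically flat static vacuum data \cite{Fr}, and conformally Ricci-flat perfect fluid spacetimes \cite{VdB}.

Our main theorem assumes no relation between the two structures. Throughout the paper we put
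\[
m=n-2,\qquad \eps_i=\frac1m\Big(\frac1m-\alpha_i\Big),\qquad u=w\,e^{(f_2-f_1)/m},
\]
and we write $df^2$ for $df\otimes df$.

\begin{theorem}\label{main}
Let $\phi$ be any conformal diffeomorphism between GQE manifolds for which $\alpha_1$ and $\alpha_2$ are constants different from $\frac1{n-2}$. Every point of an open dense set has a neighborhood $U$ on which one of the following holds for $i=1,2$.
\begin{enumerate}
\item[(A)] $u$ is constant and $\eps_1df_1^2=\eps_2df_2^2$.
\item[(B)] $g_i=ds_i^2+v_i(s_i)^2g_{N_i}$, where $g_{N_i}$ is Einstein and $f_i=f_i(s_i)$. The splitting may depend on $i$.
\item[(C)] $U=I\times N$, $u$ is a function on the interval $I$, and
\[
g_i=e^{2\kappa_if_i}\big(ds_i^2+v_i(s_i)^2g_N\big),\qquad f_i=c_i\Phi+F_i(s_i).
\]
Here $s_i$ is a coordinate on $I$, $\kappa_i$ and $c_i$ are constants with $c_1=1$, and $\Phi$ is a function on $N$. With $k=\frac1m-\kappa_1$ and a constant $\Lambda$,
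\begin{equation}\label{fiber}
\Ric_{g_N}+mk\Hess_{g_N}\Phi+m(k^2-\eps_1)\,d\Phi^2=\Lambda g_N .
\end{equation}
\item[(D)] $U=B\times N$ with $\dim B=2$, and
\[
g_i=g_{B,i}+\rho_i^2\,g_N(e^{2\theta S}\,\cdot\,,\,\cdot\,).
\]
Here $g_{B,i}$ is a metric on $B$, and $f_i,w,\rho_i,\theta$ are functions on $B$ with $\nabla\theta\perp\nabla u$. The tensor $S$ is a trace-free self-adjoint endomorphism field of $(N,g_N)$. If $S=0$, then $g_N$ is Einstein.
\item[(E)] $df_1\wedge df_2\wedge dw\neq0$, $U=I\times N$, and for a submersion $z:N\to\R^2$,
\[
g_i=a_i^2\,dt^2+\sum_{j,l=1}^2b_{i,jl}\,dz^jdz^l+\rho_i^2\,g_N,
\]
where $a_i,b_{i,jl},\rho_i,f_i,w$ depend only on $(t,z)$. If $n\geq4$, then $\Ric_{g_N}$ is a pointwise linear combination of $g_N$ and the tensors $dz^jdz^l$.
\end{enumerate}
In particular, if $f_2$ is any function of $f_1$ and $w$, only \emph{(A)--(D)} occur.
\end{theorem}

\begin{remark}
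The form \eqref{JW1} is (B), and \eqref{JW2} is the case $k=0$ of (C). The two local types in \cite{BGM} belong to (B) and to the case $k=\frac1m$ of (C). Type (A) contains the rescalings and the duality $(g,f)\mapsto(e^{-4f/m}g,-f)$; cf.\ \cite{Ma}. Section \ref{sec_ex} shows that every solution of \eqref{fiber} occurs, and that (C), (D) and (E) are all needed when $n\geq4$. If $\alpha_i=\frac1{n-2}$, then $e^{-2f_i/m}g_i$ is Einstein, and the theorem applies to that metric with a constant potential.
\end{remark}

We can say more under either of two hypotheses, each weaker than preservation of the structure.

\begin{definition}
The map $\phi$ \emph{weakly preserves the structure} if $\alpha_2=\alpha_1$ and $(df_2-df_1)\wedge dw=0$. It \emph{preserves level sets} if $df_2\wedge df_1=0$.
\end{definition}

The maps in \cite{JW} and \cite{BGM} weakly preserve the structure. When $\alpha_1=\alpha_2$, so do conformal maps that preserve the measure $e^{-f}d\mathrm{vol}$ or the vector field $\nabla f$. In the next theorem $\alpha$ may be a function.

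\begin{theorem}\label{weak}
Suppose $\phi$ weakly preserves the structure and $\alpha_1$ is nowhere equal to $\frac1{n-2}$. Near every point of an open dense set, either \emph{(A)} holds, or both metrics have the form \eqref{JW1}, or
\begin{equation}\label{twovar}
g_i=a_i(t,\Phi)^2dt^2+b_i(t,\Phi)^2g_N,\qquad f_i=f_i(t,\Phi),
\end{equation}
on $I\times N$, for a function $\Phi$ on $N$. If $n\geq4$, then $g_N$ is Einstein in \eqref{JW1} and is conformal to a GQE metric with potential $\Phi$ in \eqref{twovar}. If $n\geq 4$ and $\alpha_1$ is constant, the alternatives can be taken to be \emph{(A)}, \emph{(B)} and \emph{(C)}.
\end{theorem}

A map that preserves level sets can be of type (D). One compact level set forces the warped product form.

\begin{theorem}\label{compact}
Suppose $\phi$ preserves level sets and $\alpha_1,\alpha_2$ are constants with $\eps_1\eps_2>0$. Let $L$ be a compact component of a regular level set of $f_1$, and suppose $du\neq0$ at some point of $L$. Then on a neighborhood of $L$ the metric $g_1$ has the form \eqref{JW1}, with $N=L$ and $g_N$ Einstein.
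\end{theorem}

For gradient Ricci solitons ($\alpha=0$ and $\lambda$ constant) these results lead to the following theorem, to be compared with \cite[Theorem 1.9]{JW}.

\begin{theorem}\label{solitons}
Let $(M_1,g_1,f_1)$ and $(M_2,g_2,f_2)$ be gradient Ricci solitons, with $g_1$ complete.
\begin{enumerate}
\item Suppose a non-homothetic conformal diffeomorphism from an open subset of $M_1$ onto $M_2$ weakly preserves the structure. Then the universal cover of $M_1$ is a warped product over a one-dimensional base, with Einstein fiber and $f_1=f_1(s)$. If $\lambda_1\geq0$, it is a round sphere, flat $\R^n$, the Bryant soliton, or a product $\R\times N$ with $N$ Einstein.
\item Suppose $\lambda_1>0$ and a non-homothetic conformal diffeomorphism $M_1\to M_2$ preserves level sets. Then either both metrics are round spheres, or the universal cover of $M_1$ is the Gaussian soliton or a product $\R\times N$ with $N$ Einstein.
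\end{enumerate}
\end{theorem}

\begin{remark}
Level sets are automatically preserved if $f_2$ is constant. Thus (2) shows that a complete shrinking soliton conformal to an Einstein metric is Einstein or is covered by $\R\times N$. For $n=4$ this consequence also follows from the work of Cao and Chen \cite{CC} on Bach-flat solitons.
\end{remark}

\begin{remark}
Theorems \ref{main} and \ref{weak} are local. Types (D) and (E) are necessary normal forms: we do not solve the remaining equations for their coefficients, and the form (E) is no restriction when $n=3$. We do not know whether the hypotheses on the potentials can be dropped entirely from Theorem \ref{solitons}.
\end{remark}

Section \ref{sec_pre} collects the basic equations. Section \ref{sec_main} proves Theorems \ref{main}, \ref{weak} and \ref{compact}. In \cite{JW} the Hessian of $u$ is a multiple of the metric. Here it differs from such a multiple by a tensor of rank at most two, and the argument divides according to how that tensor meets the level sets of $u$. Section \ref{sec_ex} contains examples, and Section \ref{sec_sol} treats solitons.

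\section{Conformal changes and families of hypersurfaces}\label{sec_pre}

For symmetric $2$-tensors, $P\equiv P'$ means that $P-P'$ is a function times the metric. A superscript $\circ$ denotes the trace-free part. Recall that
\begin{equation}\label{conf}
\Ric_{\sigma^{-2}h}=\Ric_h+m\frac{\Hess\sigma}{\sigma}+\Big(\frac{\Delta\sigma}{\sigma}-(n-1)\frac{|d\sigma|^2}{\sigma^2}\Big)h .
\end{equation}
Following \cite{Ca} and \cite[Proposition 3.1]{JW}, we pass to the metrics $h_i=e^{-2f_i/m}g_i$. By \eqref{conf}, the GQE equation for $g_i$ is equivalent to
\begin{equation}\label{Rich}
\Ric_{h_i}=m\eps_i\,df_i^2+Q_ih_i,\qquad
Q_i=\tfrac1m\big(\Delta_{g_i}f_i-|df_i|_{g_i}^2+m\lambda_i\big)e^{2f_i/m}.
\end{equation}
So any metric with $\Ric\equiv m\eps\,df^2$ gives a GQE metric with potential $f$. Note that $h_2=u^{-2}h_1$. From now on
\[
h=h_1,\quad f=f_1,\quad \eps=\eps_1,\quad t=\log u,\quad T=\eps_2df_2^2-\eps_1df_1^2,
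\]
and unlabeled operators and norms are those of $h$.

\begin{lemma}
There is a function $\mu$ such that
\begin{gather}
u^{-1}\Hess u=\Hess t+dt^2=T+\mu h,\label{hess}\\
u^{-2}Q_2-Q_1=\tr T+(n-1)\big(2\mu-|dt|^2\big).\label{trace}
\end{gather}
If $\alpha_i$ is constant, then
\begin{equation}\label{bianchi}
dQ_i=2\eps_i(\Delta_{h_i}f_i)\,df_i .
\end{equation}
\end{lemma}

\begin{proof}
Insert \eqref{Rich} into \eqref{conf} with $\sigma=u$. The trace-free part gives \eqref{hess}, and the remaining multiple of $h$ gives \eqref{trace}. Equation \eqref{bianchi} is the contracted Bianchi identity for \eqref{Rich}.
\end{proof}

We also use the standard formulas for a metric $a^2dt^2+\gamma_t$ on $I\times N$, where $a$ is a positive function on $I\times N$. The slices have second fundamental form $\II=\frac1{2a}\partial_t\gamma_t$ and mean curvature $H=\tr\II$. For $X$ tangent to $N$,
\begin{gather}
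\Hess t(\partial_t,\cdot)=-d\log a,\qquad \Hess t|_{TN}=\tfrac12a^{-2}\partial_t\gamma_t,\label{hesst}\\
\Ric(\partial_t,X)=a\,(\dv_{\gamma_t}\II-dH)(X),\label{codazzi}\\
\Ric|_{TN}=\Ric_{\gamma_t}-a^{-1}\Hess_{\gamma_t}a-a^{-1}\partial_t\II+2\,\II^2-H\,\II.\label{gauss}
\end{gather}
For $n\geq4$, the conformal change formula in dimension $n-1$ gives
\begin{equation}\label{absorb}
\Ric_{a^{2/(n-3)}\gamma}\equiv\Ric_\gamma-a^{-1}\Hess_\gamma a+\tfrac{n-2}{n-3}(d\log a)^2
\end{equation}
for a metric $\gamma$ and a positive function $a$ on $N$.

Finally we recall two classical results; see \cite[Section 2]{JW}. Suppose $\Hess\eta\equiv0$. Near a point where $d\eta\neq0$, the metric is $ds^2+v(s)^2g_N$ with $\eta=\eta(s)$ (Brinkmann \cite{Br}). If the metric is complete and $\eta$ is non-constant, this description is global (Tashiro \cite{Ta}): the manifold is $\R\times N$, or it is $\R^n$ or $S^n$ with a rotationally symmetric metric. We call these spaces \emph{warped products over a one-dimensional base}.

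\section{Conformal diffeomorphisms between GQE manifolds}\label{sec_main}

To prove Theorems \ref{main} and \ref{weak}, it is enough to show that every nonempty open set contains a nonempty open subset on which one of the alternatives holds. In the first two subsections we therefore shrink the domain freely. We assume that $\eps_1$, $\eps_2$ and $dt$ vanish nowhere. The letter $X$ denotes a vector tangent to a level set of $t$.

\subsection{Local form when $T$ vanishes on $\ker dt$}\label{sub_null}

Suppose the restriction of $T$ to $\ker dt$ is zero. Use the gradient lines of $t$ to write the domain as $I\times N$. By \eqref{hess} and \eqref{hesst} the metrics of the slices are conformal to one another, so
\[
h=e^{2p}dt^2+e^{2q}g_N,\qquad q(t_0,\cdot)=0 .
\]
The components of \eqref{hess} are
\begin{equation}\label{comp}
\mu=e^{-2p}q_t,\qquad Xp=-T(\partial_t,X),\qquad 1-p_t-q_t=T(\partial_t,\partial_t).
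\end{equation}
Equations \eqref{codazzi} and \eqref{Rich} give
\begin{equation}\label{cod}
Xq_t-q_tXp=-\eps f_t\,Xf .
\end{equation}

\begin{lemma}\label{lemB}
If $f_1$ and $f_2$ are functions of $t$, both metrics have the form \eqref{JW1}. The fiber is Einstein if $n\geq4$ or $\eps$ is constant.
\end{lemma}

\begin{proof}
Here $T$ is a multiple of $dt^2$, so $Xp=0$ by \eqref{comp} and $Xq_t=0$ by \eqref{cod}. Thus $p$ and $q$ are functions of $t$, as are the factors relating $g_i$ to $h$. By \eqref{gauss}, $\Ric_{g_N}=\Lambda g_N$ for a function $\Lambda$ on $N$. If $n\geq4$, it is constant by Schur's lemma. If $\eps$ is constant, the $dt^2$ component of \eqref{Rich} shows that $Q_1$ depends only on $t$, and then \eqref{gauss} shows that $\Lambda$ is constant.
\end{proof}

For the rest of this subsection assume that
\begin{equation}\label{null}
\eps_2=\eps,\qquad f_2=f+\delta(t),\qquad df\wedge dt\neq0,
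\end{equation}
and that $\delta'$ vanishes either everywhere or nowhere. Put $k=\eps\delta'$. Then
\[
T=k(dt\otimes df+df\otimes dt)+k\delta'dt^2,
\]
and \eqref{comp} becomes
\begin{equation}\label{comp2}
Xp=-kXf,\qquad 1-p_t-q_t=k(2f_t+\delta').
\end{equation}

\begin{lemma}\label{lemtwo}
Both metrics have the form \eqref{twovar}. If $n\geq4$, then $g_N$ is conformal to a GQE metric with potential $\Phi$. If $k=0$, then $p$ and $q$ are functions of $t$, and $f_t=0$.
\end{lemma}

\begin{proof}
Let $\Phi=f(t_0,\cdot)$. If $k=0$, then \eqref{comp2} shows that $p$ and $q$ are functions of $t$, and \eqref{cod} gives $f_t=0$.

Let $k\neq0$. By the first equation in \eqref{comp2}, $p$ is a function of $(t,f)$. Hence so are $k=-\partial_fp$ and $\eps=k/\delta'$. Write \eqref{cod} as
\[
X(e^{-p}q_t)=-\eps e^{-p}f_t\,Xf.
\]
In the same way, $q_t$ and then $f_t$ are functions of $(t,f)$. Integrating these ordinary differential equations from $t_0$ shows that $f$, $p$ and $q$ are functions of $(t,\Phi)$. This gives \eqref{twovar}.

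In both cases, \eqref{gauss} at $t_0$ reads $\Ric_{g_N}-e^{-p}\Hess_{g_N}e^p\equiv m\eps\,d\Phi^2$. By \eqref{absorb}, a metric conformal to $g_N$ has Ricci tensor $\equiv$ a multiple of $d\Phi^2$. Now apply \eqref{Rich} in dimension $n-1$.
\end{proof}

When $\eps$ is constant, the function $\delta$ is forced to be affine. An \emph{exponential polynomial} is a finite sum $\sum P_j(f)e^{r_jf}$ with nonzero polynomials $P_j$ and distinct \emph{exponents} $r_j$. Its values on any interval determine the $P_j$ and $r_j$.

\begin{lemma}\label{lemk}
Suppose $\eps$ is constant. Then $k$ is constant, and $\hat g=e^{2kf}h$ is a warped product over $I$. If $k=0$, then $Q_1$ is constant. If $k\neq0$, then $Q_1$ is locally an exponential polynomial in $f$ whose exponents are among $2k$, $k+\eps/k$ and $2\eps/k$.
\end{lemma}

\begin{proof}
By \eqref{bianchi}, $Q_i$ is a function of $f_i$. If $k=0$, then $h$ is a warped product and $f=\Phi$, by Lemma \ref{lemtwo}. The $dt^2$ component of \eqref{Rich} shows that $Q_1$ is also a function of $t$, so it is constant.

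Let $k=k(t)\neq0$, and put $\beta=\eps/k-k$. Below, $p_0,b,b_j,C_j$ denote functions of $t$. From \eqref{comp2},
\begin{equation}\label{pq}
p=-kf+p_0,\qquad q_t+kf_t=k'f+b .
\end{equation}
Regard $q_t$ as a function of $(t,f)$ and eliminate $f_t$ from \eqref{cod}. This gives
\begin{equation}\label{ode}
\partial_f(q_t)=\beta q_t-\frac\eps k(k'f+b).
\end{equation}
We have $\tr T=e^{-2p}k(2f_t+\delta')$ and $|dt|^2=e^{-2p}$. So \eqref{trace} becomes
\begin{equation}\label{funct}
G(t,f):=e^{-2t}Q_2(f+\delta(t))-Q_1(f)=e^{2kf-2p_0}\big(2mq_t+2k'f+b_1\big).
\end{equation}

Suppose $k'\neq0$ somewhere. Restrict to a rectangle in the $(t,f)$-plane on which $k'\neq0$, $k^2\neq\eps$ and $k^2\neq(n-1)\eps$. Solving \eqref{ode} gives
\[
q_t=b_2e^{\beta f}+\frac{\eps k'}{\eps-k^2}f+b_3,
\]
and therefore
\[
G=(C_0+C_1f)e^{2kf}+C_2e^{(2k+\beta)f},\qquad
C_1=2k'e^{-2p_0}\,\frac{(n-1)\eps-k^2}{\eps-k^2}\neq0 .
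\]
Since $\beta\neq0$, the number $2k(t)$ is an exponent of $G(t,\cdot)$ for every $t$.

On the other hand, fix $t_1$. The function
\[
\partial_tG(t_1,f)=e^{-2t_1}\big(\delta'(t_1)Q_2'-2Q_2\big)(f+\delta(t_1))
\]
is an exponential polynomial in $f$. This is a linear equation for $Q_2$ with constant coefficients, so $Q_2$ is an exponential polynomial. By \eqref{funct} at $t_1$, so is $Q_1$. Hence, for $t$ near $t_1$, the exponents of $G(t,\cdot)$ lie in one fixed finite set. This contradicts $k'\neq0$.

Thus $k$ is constant. By \eqref{pq}, $p+kf$ and $\partial_t(q+kf)$ depend only on $t$. So $\hat g$ is a warped product, with fiber metric $e^{2k\Phi}g_N$. By \eqref{ode} and \eqref{funct}, $G$ and $\partial_tG$ are exponential polynomials with exponents among $2k$ and $2k+\beta=k+\eps/k$; this is also true when $\beta=0$. Solving for $Q_2$ and $Q_1$ as before adds at most the exponent $2/\delta'=2\eps/k$.
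\end{proof}

The dichotomy in the next lemma extends the one found in \cite{BGM} for weighted Einstein metrics.

\begin{lemma}\label{lemC}
Suppose $\eps$ is constant. After shrinking, either \emph{(C)} holds, or $n\geq4$ and \emph{(B)} holds, or $n=3$ and \emph{(D)} holds.
\end{lemma}

\begin{proof}
Rename the fiber metric so that $\hat g=ds^2+v(s)^2g_N$. In this proof primes denote $d/ds$. We have
\[
h_1=e^{-2kf_1}\hat g,\qquad h_2=e^{-2kf_2}\big(e^{2k\delta-2t}\hat g\big),
\]
and the metric in parentheses is also a warped product over $I$ with fiber $g_N$. By \eqref{conf}, equation \eqref{Rich} for $h_1$ is
\begin{equation}\label{ghat}
\Ric_{\hat g}+mk\Hess_{\hat g}f+m(k^2-\eps)\,df^2\equiv0 .
\end{equation}

\emph{Case 1: $f=\Phi+F(s)$ with $\Phi$ a function on $N$.} This includes $k=0$. The mixed components of \eqref{ghat} give the first of the equations
\begin{equation}\label{odes}
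kv'=(k^2-\eps)vF',\qquad \Lambda=mv^2(kF-\log v)'' .
\end{equation}
Given that equation, the other components are equivalent to \eqref{fiber}, with $\Lambda$ defined by the second. The left side of \eqref{fiber} does not depend on $s$, so $\Lambda$ is constant. Thus (C) holds.

\emph{Case 2: the form $X\mapsto\partial_sXf$ vanishes nowhere.} Then $k\neq0$. Put $y=(1-e^{-\beta f})/\beta$, or $y=f$ if $\beta=0$. Equation \eqref{ghat} becomes
\begin{equation}\label{yeq}
(1-\beta y)\Ric_{\hat g}+mk\Hess_{\hat g}y\equiv0 .
\end{equation}
Its mixed components give $y=y_0(s)+v(s)\Psi$, where $\Psi$ is a function on $N$ with $d\Psi\neq0$. Put $\chi=(1-\beta y)/v$. The components along $N$ give
\[
\chi\,\Ric_{g_N}^\circ+mk(\Hess_{g_N}\Psi)^\circ=0 .
\]
Since $Xf=\chi^{-1}X\Psi$, we have $\partial_s\chi\neq0$. Hence both trace-free tensors vanish. If $n=3$, Brinkmann's result gives $g_N=dz^2+b(z)^2dx^2$ with $\Psi=\Psi(z)$. Then (D) holds with base coordinates $(s,z)$, $S=0$ and $\theta=0$.

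If $n\geq4$, then $\Ric_{g_N}=mKg_N$ with $K$ constant. Taking the divergence of $\Hess_{g_N}\Psi\equiv0$ gives $\Hess_{g_N}\Psi=(c-K\Psi)g_N$ with $c$ constant. Put $E=(v'^2-vv''-K)/v^2$. Then, for some function $E_0(s)$,
\[
\Ric_{\hat g}\equiv mE\,ds^2,\qquad \Hess_{\hat g}y\equiv(E_0-vE\Psi)\,ds^2 .
\]
The coefficient of $\Psi$ in \eqref{yeq} is $-m(\beta+k)vE$, and $\beta+k=\eps/k\neq0$. So $E=0$. Therefore $\hat g$ is Einstein and $\Hess_{\hat g}y\equiv0$. By Brinkmann's result, $\hat g$ is a warped product whose fibers are the level sets of $f$. The fiber is Einstein because $\hat g$ is. Since $g_1$ is a function of $f$ times $\hat g$, it has the form (B). The hypotheses of Case 2 are symmetric in the two structures, so the same holds for $g_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
On an open set where $u$ is constant, \eqref{hess} gives $T\equiv0$. Since $T$ has rank at most $2<n$, it vanishes, which is (A).

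Otherwise we may assume $dt\neq0$. Put $\delta=f_2-f_1$. Since $dt=d\log w+d\delta/m$, the hypothesis gives $d\delta\wedge dt=0$. So $\delta=\delta(t)$, and $T$ vanishes on $\ker dt$. After shrinking, either Lemma \ref{lemB} applies or \eqref{null} holds. In the latter case use Lemma \ref{lemtwo}, and Lemma \ref{lemC} when $\alpha_1$ is constant.
\end{proof}

\subsection{Local form in the remaining cases}

Now let $\alpha_1$ and $\alpha_2$ be constant, and suppose the restriction of $T$ to $\ker dt$ vanishes nowhere. We may assume that the map $(t,f_1,f_2)$ has connected fibers and constant rank, necessarily $2$ or $3$. Call a function \emph{basic} if it is constant on these fibers. The $Q_i$ are basic by \eqref{bianchi}. With $\xi=\nabla t$, equation \eqref{hess} gives
\begin{equation}\label{grad}
\tfrac12\,d|\xi|^2=T(\xi,\cdot)+(\mu-|\xi|^2)\,dt .
\end{equation}
The right side annihilates the fibers, so $|\xi|^2$ is basic. Hence so are its partial derivatives with respect to any basic coordinates.

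\begin{lemma}\label{lemD}
If the rank is $2$, then \emph{(D)} holds.
\end{lemma}

\begin{proof}
The tensor $T$ descends to the two-dimensional space of fibers and is nonzero on $\ker dt$. So there are basic coordinates $(t,y)$ in which $T=T_1dt^2+T_2dy^2$, with $T_1,T_2$ basic and $T_2\neq0$. By \eqref{grad}, $\xi y$ and $\mu$ are basic. By \eqref{trace}, $\tr T=T_1|\xi|^2+T_2|dy|^2$ is basic, and so $|dy|^2$ is basic. Thus inner products of gradients of basic functions are basic.

Laplacians of basic functions are basic as well. For $t$ this follows from the trace of \eqref{hess}. For one index $j$, the pair $(t,f_j)$ is a basic coordinate system. Then $\Delta_{h_j}f_j$ is basic by \eqref{bianchi}. Since $\Delta_{h_2}=u^2(\Delta-m\,\xi)$, it follows that $\Delta f_j$ is basic. The chain rule gives the claim.

The field $\xi$ descends to the space of fibers, so we may choose basic coordinates $(t,z)$ with $\xi z=0$. Then $[\xi,\nabla z]=-2\nabla_{\nabla z}\xi$, which lies in the span of $\xi$ and $\nabla z$ by \eqref{hess}. So the distribution orthogonal to the fibers is integrable. On a product $B\times N$ we obtain
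\[
h=a^2dt^2+b^2dz^2+\mathfrak g_{t,z},
\]
where $a,b$ are basic and the $\mathfrak g_{t,z}$ are metrics on the $m$-manifold $N$.

Because $\Delta t$ and $\Delta z$ are basic, the $t$- and $z$-derivatives of $\log\det\mathfrak g$ are basic. Hence $\mathfrak g=\rho^2\gamma$, where $\rho$ is basic and the volume form of $\gamma$ is independent of $(t,z)$. By \eqref{hess} and \eqref{hesst},
\[
\partial_t\mathfrak g=2a^2\mu\,\mathfrak g,\qquad
\partial_t\log b=a^2\mu+a^2b^{-2}\,T(\partial_z,\partial_z).
\]
It follows that $\gamma=\gamma_z$ is independent of $t$, and that $\partial_t(b/\rho)\neq0$.

Let $S_z=\frac12\gamma_z^{-1}\partial_z\gamma_z$, which is trace-free. By \eqref{Rich}, $\Ric_h=Q_1h$ on $TN$. Apply \eqref{gauss} to the $t$-slices, and then to the $z$-slices inside them. The trace-free part, as an equation between endomorphisms of $TN$, is
\[
(b/\rho)^2\,\gamma_z^{-1}\Ric_{\gamma_z}^\circ=\partial_zS_z+\partial_z\log(a\rho^m/b)\,S_z .
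\]
The two scalar coefficients are basic, and the three endomorphisms are independent of $t$. Differentiating in $t$ at $t_0$ gives $\gamma_z^{-1}\Ric_{\gamma_z}^\circ=c(z)S_z$. Substituting back gives $\partial_zS_z=\tilde c(z)S_z$. Hence $S_z=\theta'(z)S$ for a fixed $S$ and a function $\theta$ with $\theta(z_0)=0$. Therefore $\gamma_z=g_N(e^{2\theta S}\cdot,\cdot)$, where $g_N=\gamma_{z_0}$.

Each $g_i$ is a basic multiple of $h$, so it has the stated form. If $S=0$, the equation $\Ric_h|_{TN}=Q_1h|_{TN}$ says that $\Ric_{g_N}$ is a basic multiple of $g_N$. That multiple is then constant.
\end{proof}

\begin{lemma}\label{lemE}
If the rank is $3$, then \emph{(E)} holds.
\end{lemma}

\begin{proof}
Since $dt=d\log w+(df_2-df_1)/m$, we have $df_1\wedge df_2\wedge dw\neq0$. Now
\[
T(\xi,\cdot)=\eps_2(\xi f_2)\,df_2-\eps_1(\xi f_1)\,df_1,
\]
so \eqref{grad} shows that $\xi f_1$, $\xi f_2$ and $\mu$ are basic. Thus $\xi$ descends to the space of fibers, and there are basic coordinates $(t,z^1,z^2)$ with $\xi z^j=0$.

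Use the gradient lines of $t$ to write $h=a^2dt^2+\gamma_t$ on $I\times N$. Then $a=|\xi|^{-1}$ is basic and the $z^j$ are functions on $N$. By \eqref{hess} and \eqref{hesst},
\[
\partial_t\gamma_t=2a^2\Big(\mu\,\gamma_t+\sum T_{jl}(t,z)\,dz^jdz^l\Big).
\]
Put $\rho=\exp\int_{t_0}^ta^2\mu\,dt$, which is basic. Integration gives
\[
\gamma_t=\rho^2\gamma_{t_0}+\sum b_{jl}(t,z)\,dz^jdz^l .
\]
This is the required form of $h$, and hence of $g_i$.

The tensors $\II$, $\partial_t\II$, $\II^2$ and $\Ric_h|_{TN}$ are pointwise linear combinations of $\gamma_t$ and the $dz^jdz^l$. For $n\geq4$, equations \eqref{gauss} and \eqref{absorb} show that $g_N=a(t_0,z)^{2/(n-3)}\gamma_{t_0}$ satisfies the condition on the Ricci tensor. The conformal factor is absorbed into $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Where $u$ is constant we have (A), as before. By Lemmas \ref{lemD} and \ref{lemE}, it remains to treat an open set on which $dt\neq0$ and $\eps_2(Xf_2)^2=\eps_1(Xf_1)^2$ for all $X\in\ker dt$.

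If $f_1$ is a function of $t$, so is $f_2$, and Lemma \ref{lemB} gives (B). Otherwise, after shrinking, $df_1\wedge dt\neq0$ and there is a constant $c\neq0$ with $\eps_2=c^2\eps_1$ and $c\,Xf_2=Xf_1$. Replace $(f_2,\eps_2)$ by $(cf_2,\eps_1)$, keeping $h_2$ fixed. This leaves \eqref{Rich} unchanged and gives \eqref{null}, so Lemma \ref{lemC} applies. The replacement multiplies $g_2$ by a power of $e^{f_2}$, which does not affect the forms (B), (C) and (D).
\end{proof}

\subsection{Global form near a compact level set}

Assume the hypotheses of Theorem \ref{compact}. A neighborhood of $L$ is foliated by compact connected regular level sets of $f$, which we call \emph{leaves}. We may assume that each leaf contains a point where $du\neq0$.

Let $\nu=\nabla f/|\nabla f|$, and regard $\II=\nabla\nu$ as an endomorphism of the tangent spaces of the leaves. The symbols $D$ and $\dv$ denote the gradient and divergence on a leaf. Put
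\[
\tau_i=\eps_i|df_i|^2,\qquad \tau=\tau_2-\tau_1,\qquad \psi=u\mu,\qquad u_\nu=\nu u .
\]
Then
\begin{equation}\label{aligned}
\Ric=m\tau_1\,\nu^\flat\otimes\nu^\flat+Q_1h,\qquad
\Hess u=u\tau\,\nu^\flat\otimes\nu^\flat+\psi h .
\end{equation}
Since $f_2$ is a function of $f_1$, the functions $Q_1$, $Q_2$ and $\tau_2/\tau_1\geq0$ are constant on each leaf. As in \cite{Ob} and \cite{CC}, rigidity will come from writing a sum of squares as a divergence.

\begin{lemma}\label{lemdiv}
On each leaf, the vector field
\[
Z=-\frac{m}{2(n-1)}\big(u\,D\tau+2\tau_2\,Du\big)
\]
satisfies
\begin{equation}\label{div}
\dv Z=-u\tau\,|\II^\circ|^2+\frac{m(n-3)}{2(n-1)}\langle D\tau_1,Du\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $\Rm(X,Y,V,W)=\langle R(X,Y)V,W\rangle$. Let $X,Y$ be tangent to the leaf, and let $e_j$ be an orthonormal frame of the leaf. Put $JX=R(X,\nu)\nu$ and $r=\tr J=m\tau_1+Q_1$. Differentiating the second equation in \eqref{aligned} gives
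\begin{equation}\label{curv}
\begin{aligned}
R(X,Y)\nabla u&=(X\psi)Y-(Y\psi)X,\\
\langle R(X,\nu)\nabla u,Y\rangle&=u\tau\langle\II X,Y\rangle-(\nu\psi)\langle X,Y\rangle .
\end{aligned}
\end{equation}
Computing $\Ric(X,\nabla u)$ and $\Ric(\nu,\nabla u)$ from these, we find
\begin{equation}\label{traces}
J(Du)=Q_1Du+mD\psi,\qquad ru_\nu=u\tau H-(n-1)\nu\psi .
\end{equation}
Equation \eqref{trace} reads $Q_2-u^2Q_1=u^2\tau+(n-1)(2u\psi-|\nabla u|^2)$. Since $D|\nabla u|^2=2\psi Du$, its derivative along the leaf is
\[
-2uQ_1Du=D(u^2\tau)+2(n-1)uD\psi .
\]
Together with \eqref{traces}, this shows that
\begin{equation}\label{ZJ}
Z=J(Du)-\frac r{n-1}Du .
\end{equation}

Next,
\[
(\dv J)(Y)=\sum_j\big[(\nabla_{e_j}\Rm)(e_j,\nu,\nu,Y)+\Rm(e_j,\II e_j,\nu,Y)+\Rm(e_j,\nu,\II e_j,Y)\big].
\]
By the contracted Bianchi identity and \eqref{Rich}, the first sum equals
\[
(\nabla_Y\Ric)(\nu,\nu)-(\nabla_\nu\Ric)(Y,\nu)=mY\tau_1-\tfrac m2Y\tau_1=\tfrac m2Y\tau_1 .
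\]
The second sum vanishes because $\II$ is symmetric. For $Y=Du=\nabla u-u_\nu\nu$, equation \eqref{curv} shows that the third sum is
\[
-u\tau|\II|^2+H\,\nu\psi+u_\nu\langle J,\II\rangle .
\]
The Hessian of $u$ on the leaf is $\psi\,\mathrm{Id}-u_\nu\II$. Hence
\begin{align*}
\dv(J(Du))&=\tfrac m2\langle D\tau_1,Du\rangle-u\tau|\II|^2+H\,\nu\psi+r\psi\\
&=\tfrac m2\langle D\tau_1,Du\rangle-u\tau|\II^\circ|^2+\frac r{n-1}\dv Du ,
\end{align*}
where the second line uses \eqref{traces} and $\dv Du=(n-1)\psi-u_\nu H$. Now \eqref{div} follows from \eqref{ZJ} and $Dr=mD\tau_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
We claim that every leaf is umbilic and that $\tau_1$ is constant on it. On each leaf, $\tau$ is a constant multiple of the nowhere vanishing function $\tau_1$.

First consider a leaf with $\tau\neq0$. The numbers $\varrho_i=\tau_i/\tau$ satisfy $\varrho_1\neq0$ and $\varrho_1\varrho_2\geq0$. In \eqref{div}, write $D\tau_1=\varrho_1D\tau$ and express $D\tau$ in terms of $Z$. The result is
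\[
\dv\big(u^{(n-3)\varrho_1}Z\big)=-u^{1+(n-3)\varrho_1}\,\tau\Big(|\II^\circ|^2+\frac{m(n-3)}{n-1}\varrho_1\varrho_2\,|D\log u|^2\Big).
\]
Integration over the leaf gives $\II^\circ=0$ and $(n-3)\varrho_2Du=0$. So the left side vanishes. Since
\[
Z=-\frac m{2(n-1)}u^{1-2\varrho_2}D(u^{2\varrho_2}\tau),
\]
the maximum principle gives $\tau_1=Cu^{-2\varrho_2}$ with a constant $C\neq0$. For $n\geq4$ this is constant.

Let $n=3$. By \eqref{codazzi}, $H$ is constant on the leaf. By the Gauss equation, the leaf has scalar curvature $Q_1-\tau_1+H^2/2$. The field $Du$ is conformal because $\II^\circ=0$. On a closed manifold, the derivative of the scalar curvature along a conformal field has integral zero \cite{BE}. Thus $C\varrho_2\int u^{-2\varrho_2-1}|Du|^2=0$, and again $\tau_1$ is constant.

Next consider an open interval of leaves with $\tau=0$. There \eqref{div} becomes
\[
\tau_1\dv Du+\tfrac{n-1}2\langle D\tau_1,Du\rangle=0,
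\]
so $u$ is constant on each leaf. Hence $u=u(f)$, and $u'\neq0$ by our choice of neighborhood. Since $\Hess u=\psi h$, the leaves are umbilic and $|\nabla u|$ is constant on each of them. So is $|\nabla f|$.

The leaves of these two kinds are dense, and the claim follows by continuity. Thus $h=ds^2+e^{2q}g_L$ near $L$, with $f=f(s)$ and $q(0,\cdot)=0$. By \eqref{codazzi}, $q$ depends only on $s$. As in Lemma \ref{lemB}, $g_L$ is Einstein and $g_1$ has the form \eqref{JW1}.
\end{proof}

\section{Examples}\label{sec_ex}

By \eqref{Rich}, it is enough to give conformal metrics $h_1,h_2$ with $\Ric_{h_i}\equiv m\eps_idf_i^2$. Examples \ref{exC} and \ref{exE} use the device by which Fonarev \cite{Fo} obtained time-dependent Einstein-scalar spacetimes from static ones. The metric $h_2$ in Example \ref{exD} is a Riemannian analogue of the self-similar solution of Roberts \cite{Ro}.

\begin{example}[Type (C)]\label{exC}
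Take any solution $(N,g_N,\Phi)$ of \eqref{fiber} with constants $k$, $\Lambda$ and $\eps_1=\eps\neq0$. Choose a local solution $(v,F)$ of \eqref{odes} and a non-constant solution $t(s)$ of
\[
t''-\frac{v'}{v}t'+\Big(1-\frac{k^2}\eps\Big)t'^2=0 .
\]
Put $\eps_2=\eps$ and
\[
f_1=\Phi+F,\quad h_1=e^{-2kf_1}(ds^2+v^2g_N),\quad f_2=f_1+kt/\eps,\quad h_2=e^{-2t}h_1 .
\]
Then \eqref{ghat} holds, and the equation for $t$ is \eqref{hess}. So both metrics satisfy \eqref{Rich}.

There are pairs of this type with both metrics complete. Let $(N,g_N,\Psi)$ be a compact non-Einstein shrinking soliton with constant $\Lambda>0$, such as Koiso's \cite{Koi}. For $0<k<\frac1m$ and $b_1\neq b_2$, define on $\R\times N$
\[
mkf_i=\Psi+\tfrac\Lambda2s^2+b_is,\qquad g_i=e^{2(\frac1m-k)f_i}(ds^2+g_N).
\]
By \eqref{ghat} these are GQE metrics with $\eps_i=k^2$. They are complete because $f_i$ is bounded below. The identity map is non-homothetic and weakly preserves the structure.

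On $N$, the function $|d\Psi|^2-2\Lambda\Psi$ is a constant minus the scalar curvature, so it is non-constant. Hence $|df_1|$ is not a function of $f_1$, which excludes \eqref{JW1}. Also $Q_1=(C-2k\Lambda f_1)e^{2kf_1}$ is non-constant, which excludes \eqref{JW2} by the first paragraph of the proof of Lemma \ref{lemk}. Local examples of the same kind exist in every dimension: take for $N$ the product of the cigar soliton with a flat factor.
\end{example}

\begin{example}[Type (D)]\label{exD}
Let $n\geq4$. For $0<r<\frac\pi{4m}$ put
\[
g_0=dx^2+dr^2+\sin(mr)^{2/m}g_{\R^m},\qquad h_1=\cos(mr)^{-2/m}g_0,\qquad h_2=e^{-2x}g_0 .
\]
The Ricci eigenvalues of $g_0$ along $\partial_x$, $\partial_r$ and $\R^m$ are $0$, $m+m(m-1)\csc^2(mr)$ and $m$. By \eqref{conf},
\begin{align*}
\Ric_{h_1}&\equiv m(m-1)\big(\csc^2(mr)-\sec^2(mr)\big)dr^2,\\
\Ric_{h_2}&\equiv m(m-1)\csc^2(mr)\,dr^2 .
\end{align*}
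Both coefficients are positive, so we obtain two almost solitons ($\alpha_i=0$) with potentials $f_i(r)$. The level sets of $r$ are not umbilic, which excludes (B). The tensor $T$ has rank one on the level sets of $u=e^x\cos(mr)^{-1/m}$. So those are not umbilic either, which excludes (A) and (C). Since $df_1\wedge df_2=0$, only (D) remains. This example also shows that Theorem \ref{compact} fails without compactness.
\end{example}

\begin{example}[Type (E)]\label{exE}
On the region $x,y>0$, the metric
\[
g_0=dr^2+e^{2r}dx^2+e^{-2r}dy^2+g_{\R^{n-3}}
\]
has $\Ric=-2\,dr^2$. Put
\[
h_1=x^{-4/n}g_0,\quad f_1=r+\tfrac mn\log x,\qquad h_2=y^{-4/n}g_0,\quad f_2=r-\tfrac mn\log y .
\]
We have $\Hess_{g_0}x=-(dx\otimes dr+dr\otimes dx)$ and $\Hess_{g_0}y=dy\otimes dr+dr\otimes dy$. So \eqref{conf} gives $\Ric_{h_i}\equiv-2\,df_i^2$, which corresponds to $\alpha_i=2+\frac1m$. The functions $f_1$, $f_2$ and $u=(y/x)^{2/n}$ are independent, which excludes (A), (C) and (D). Finally, $|df_1|^2=x^{4/n}+\frac{m^2}{n^2}e^{-2f_1}$ is not a function of $f_1$, which excludes (B).
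\end{example}

\section{Gradient Ricci solitons}\label{sec_sol}

A gradient Ricci soliton is real-analytic \cite{Iv2}, and it satisfies Hamilton's identity $\Delta_gf-|df|_g^2=c-2\lambda f$ for a constant $c$. As observed in \cite[Section 6]{JW}, it follows from \eqref{Rich} that
\begin{equation}\label{Qsol}
Q=\tfrac1m(c+m\lambda-2\lambda f)\,e^{2f/m}.
\end{equation}
If $g$ is complete and $f$ is non-constant, this exponential polynomial is not zero. Otherwise $\lambda=c=0$, so the scalar curvature equals $-|df|_g^2$. But a complete steady soliton has nonnegative scalar curvature \cite{Ch}.

\begin{lemma}\label{lemnotA}
Suppose a complete soliton $g_1$ and a soliton $g_2=w^{-2}g_1$ are given on an open set where $dw\neq0$. Then $u$ is not constant on any open subset.
\end{lemma}

\begin{proof}
On such a subset $T=0$, so $df_2=\pm df_1$. Since $dw\neq0$, we must have $df_2=-df_1\neq0$. By \eqref{trace}, $Q_1=u^{-2}Q_2$. As a function of $f_1$, the left side has exponent $2/m$, by \eqref{Qsol}. The right side is zero or has exponent $-2/m$. This is a contradiction.
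\end{proof}

\begin{lemma}\label{lemglobal}
Suppose a complete gradient Ricci soliton $(M,g,f)$ has the form \eqref{JW1} on some open set. Then its universal cover is as described in Theorem \ref{solitons}(1).
\end{lemma}

\begin{proof}
All operators here are those of $g$. On the open set, $V=v\,\partial_s$ and $\sigma=v'$ satisfy
\[
\nabla V=\sigma\,\mathrm{Id},\qquad d\sigma=-\tfrac1{n-1}\Ric(V,\cdot).
\]
So $(V,\sigma)$ is a local parallel section for a real-analytic linear connection on $TM\oplus\R$. It therefore extends to a parallel section over the universal cover. There $V=\nabla\eta$ for a non-constant function $\eta$ with $\Hess\eta=\sigma g$, and $d\eta\wedge df=0$ by analyticity. By Tashiro's theorem, the cover is a warped product over a one-dimensional base, with $f=f(s)$. The soliton equation shows that the fiber is Einstein.

If $\lambda\geq0$, such a soliton is a product $\R\times N$ or is rotationally symmetric on $\R^n$ or $S^n$ \cite[Proposition 6.3]{JW}. A complete rotationally symmetric soliton on $\R^n$ or $S^n$ is round or Gaussian if $\lambda>0$ \cite{Kot}, and is flat or the Bryant soliton if $\lambda=0$ \cite{Bry}.
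\end{proof}

\begin{proof}[Proof of Theorem \ref{solitons}]
(1) By Lemma \ref{lemnotA}, there is an open set on which $dw\neq0$ and $dt\neq0$. As in the proof of Theorem \ref{weak}, after shrinking either Lemma \ref{lemB} applies or \eqref{null} holds. In the first case Lemma \ref{lemglobal} finishes the proof.

Suppose \eqref{null} holds. Then $f_1$ is non-constant, so $Q_1$ has the exponent $2/m$ by \eqref{Qsol}. Apply Lemma \ref{lemk} with $\eps=1/m^2$. We find that $k\neq0$ and that $2/m$ is one of
\[
2k,\qquad k+\frac1{m^2k},\qquad \frac2{m^2k}.
\]
Each possibility forces $k=1/m$. But then $\delta'=m$ and $d\log w=dt-d\delta/m=0$, a contradiction.

(2) Suppose first that $f_1$ is non-constant. It is proper, since on a complete non-compact shrinking soliton the potential grows quadratically \cite{CZ}. By analyticity and Lemma \ref{lemnotA}, there is a nonempty open set on which $dw$, $df_1$ and $du$ are all nonzero. By Sard's theorem this set meets a regular level set of $f_1$, which is compact. Theorem \ref{compact} and Lemma \ref{lemglobal} show that the universal cover is round, Gaussian, or $\R\times N$. It is not round, because $f_1$ is non-constant.

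If $f_1$ is constant, the universal cover is compact by Myers' theorem. If $f_2$ were non-constant, the compact soliton $g_2$ would be shrinking \cite{Iv1}. The previous paragraph, applied to $\phi^{-1}$, would then make the universal cover non-compact. So $g_1$ and $g_2$ are conformal, non-homothetic Einstein metrics on a compact manifold. By Obata's theorem \cite{Ob}, both are round spheres.
\end{proof}

\begin{remark}
Each space listed for $\lambda_1\geq0$ occurs. M\"obius maps and stereographic projection account for the sphere and flat space. A shrinking cylinder $\R\times N$ is conformal to the Ricci-flat cone over $N$. Half of a steady cylinder is conformal to the Einstein metric $ds^2+e^{2s}g_N$. Finally, the warping function of the Bryant soliton grows like $s^{1/2}$, so a radial map carries it conformally onto the Gaussian soliton. This is a non-homothetic map between complete non-compact solitons that satisfies both of our weaker hypotheses. By \cite[Theorem 1.9]{JW}, no structure-preserving map between them exists.
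\end{remark}

\end{document}
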